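\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PPP}{\mathcal P}
\newcommand{\VVV}{\mathcal V}
\newcommand{\OG}{\mathrm O}
\newcommand{\OGP}{\mathrm O^{\mathcal P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Autnt}{\mathrm{Aut}_{\mathrm{nt}}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\BP}{1_{\mathrm{BP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\taubar}{\bar\tau}
\newcommand{\Rbar}{\overline R}
\newcommand{\Rtil}{\widetilde R}
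\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[The volume formula for Enriques surfaces]
{A short proof of the volume formula for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Brandhorst and Shimada for the
volume of the nef cone of a complex Enriques surface modulo automorphisms.
The finite group that governs the volume is a pointwise stabilizer in the
odd unimodular lattice of signature $(2,10)$. For a
$(\tau,\bar\tau)$-generic surface, this identifies it at once with the
Weyl group of $\tau$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nef cone of a complex Enriques surface can have infinitely many walls,
and the automorphism group is usually infinite. Both change when the
surface is specialized. By the cone conjecture, proved for these surfaces
by Namikawa~\cite{Nam}, the quotient of the cone by the group nevertheless
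has finite volume, and one can ask for its value.

For a very general surface the answer follows from the work of
Barth--Peters~\cite{BP} and Nikulin~\cite{Nik81}. Brandhorst and
Shimada~\cite{BS} found a formula under a mild condition on the period.
They deduced that, for a surface which is generic among those containing
a given $\mathrm{ADE}$-configuration of curves, the volume drops by the
order of the Weyl group, up to a factor $1$ or $2$. The purpose of this
paper is to give a simpler proof of these two results.

\subsection{$(\tau,\taubar)$-generic Enriques surfaces}

Lattices are non-degenerate, and isometries act from the left. We write
$M^\vee$ for the dual of a lattice $M$, and $M(n)$ for $M$ with its form
multiplied by $n$. If $M$ is integral, then $\OG_0(M)\subset\OG(M)$ is the
subgroup acting trivially on $M^\vee/M$. A \emph{root} is a vector $r$
with $r^2=-2$, and its reflection is $s_r(x)=x+\intf{x,r}r$. A negative
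definite integral lattice $R$ spanned by roots is an
\emph{$\mathrm{ADE}$-lattice}; its type is $\tau(R)$ and its Weyl group
is $W(R)$.

Throughout, $L$ is the even unimodular lattice of signature $(1,9)$. An
$\mathrm{ADE}$-sublattice $R\subset L$ has rank at most $9$, and its
primitive closure $\Rbar$ is again an $\mathrm{ADE}$-lattice~\cite{Shi}.

Let $Y$ be a complex Enriques surface, $\pi\colon X\to Y$ its $K3$ cover,
and $\eps$ the covering involution. We denote the numerical lattices by
$S_Y\cong L$ and $S_X$, the transcendental lattice of $X$ by $T_X$, and a
generator of $H^{2,0}(X)$ by $\omega$. We put
\[
S_-:=\{\,v\in S_X\mid \eps v=-v\,\}.
\]
This is the orthogonal complement of $\pi^*S_Y\cong S_Y(2)$ in $S_X$, and
it is negative definite. The following is \cite[Definition~1.4]{BS}, with
the auxiliary lattice $M_R$ used there written out.

\begin{definition}\label{def:generic}
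The surface $Y$ is \emph{$(\tau,\taubar)$-generic} if
\begin{enumerate}[(i)]
\item the only isometries of $T_X$ preserving $\C\omega$ are $\pm1$, and
\item there are an $\mathrm{ADE}$-sublattice $R\subset S_Y$ with
$(\tau(R),\tau(\Rbar))=(\tau,\taubar)$ and an embedding
$j\colon R(2)\hookrightarrow S_-$ such that $S_X$ is generated by
$\pi^*S_Y$ and the vectors $(\pi^*v\pm jv)/2$ with $v\in R$.
\end{enumerate}
\end{definition}

\subsection{Vinberg chambers}\label{subsec:chambers}

Fix a connected component $\PPP$ of $\{x\in L\otimes\R\mid x^2>0\}$, and
let $\OGP(L)$ be its stabilizer in $\OG(L)$. The hyperplanes orthogonal to
the roots of $L$ cut $\PPP$ into closed regions, called \emph{Vinberg
chambers}. We give $V:=L/2L$ the quadratic form $x^2/2\bmod 2$, and write
$\bar g\in\OG(V)$ for the reduction of $g\in\OG(L)$. We use two classical
facts.
\begin{enumerate}[(L1)]
\item $\OGP(L)$ acts simply transitively on the set of Vinberg
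chambers~\cite{Vin}.
\item The reduction $\OGP(L)\to\OG(V)$ is surjective, and
$\OG(V)$ has order
$\BP:=2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$ (see~\cite{BP}).
\end{enumerate}

For $L=S_Y$ we take the component $\PPP_Y$ containing the ample classes.
Let $\Nef_Y$ be the set of nef classes in $\PPP_Y$. An irreducible curve on
$Y$ with negative square is smooth and rational, and its class is a root.
Hence $\Nef_Y$ is cut out of $\PPP_Y$ by these roots and is a union of
Vinberg chambers. Let $\aut(Y)$ and $\Autnt(Y)$ be the image and the kernel
of the action of $\Aut(Y)$ on $S_Y$. The \emph{volume}
$\vol(\Nef_Y/\aut(Y))$ is the number of $\aut(Y)$-orbits of Vinberg
chambers in $\Nef_Y$.

\subsection{Main results}

Our goal is the following theorem.

\begin{theorem}[Brandhorst--Shimada {\cite[Theorem~1.18]{BS}}]
\label{thm:main}
If $Y$ is $(\tau,\taubar)$-generic, then
\[
\vol(\Nef_Y/\aut(Y))=\frac{c}{|W(R)|}\cdot\BP,
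\qquad c:=|\Autnt(Y)|.
\]
We have $c=2$ if $(\tau,\taubar)$ is of the form
\begin{equation}\label{eq:six}
(\sigma,E_8)\quad\text{or}\quad(\sigma+A_1,E_8+A_1)
\qquad\text{with }\sigma\in\{E_8,\ D_8,\ E_7+A_1\},
\end{equation}
and $c=1$ otherwise.
\end{theorem}

The six pairs \eqref{eq:six} are Nos.~123, 144, 145, 159, 171 and 172 of
\cite[Table~1.1]{BS}. Among the rows of that table realized by a surface,
they are exactly those with $c=2$. We obtain Theorem~\ref{thm:main} from a
formula that requires only condition~(i).

\begin{theorem}\label{thm:K}
Suppose that $Y$ satisfies condition {\rm(i)}. Then
\[
K_Y:=(1-\eps)S_X\ \cup\ \{\,v\in S_-\mid v^2\equiv2\bmod4\,\}
\]
is a subgroup of index at most $2$ in $S_-$. Equipped with one half of the
intersection form, it is an integral lattice, and
\[
\vol(\Nef_Y/\aut(Y))=\frac{|\Autnt(Y)|}{|\OG_0(K_Y)|}\cdot\BP.
\]
\end{theorem}

For a $(\tau,\taubar)$-generic surface, $K_Y$ is simply $R$, and
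$\OG_0(R)=W(R)$. The general formula \cite[Theorem~3.4]{BS}, in its
original form, is recovered in Corollary~\ref{cor:BS}.

The proof in \cite{BS} takes place in $S_X$, which is not unimodular. It
needs a gluing result for finite quadratic forms
\cite[Proposition~2.1]{BS}, a study of the tessellation of $\PPP_Y$ induced
from $X$ \cite[Propositions~3.1 and~3.2]{BS}, and case analyses of
overlattices of root lattices and of roots modulo $2$
\cite[Lemmas~3.7--3.9]{BS}. None of these is needed here. We work in the
anti-invariant part of $H^2(X,\Z)$ and replace it by a unimodular lattice
with the same isometries. This replacement was introduced into the theory
of Enriques surfaces by Allcock~\cite{All}. Our contribution is the
observation that $K_Y$ is the orthogonal complement of $T_X$ in Allcock's
lattice, and that this determines the volume.

The closest later work known to us is that of Brandhorst and
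Gonz\'alez-Alonso \cite{BG1}. In every characteristic other than $2$, they
write the volume as $\BP$ divided by the order of a subgroup of $\OG(V)$,
the Vinberg group, and over $\C$ they relate it to the ramification of maps
between moduli spaces. Our Proposition~\ref{prop:count} is a version of
this in terms of the period. Its method goes back to \cite{BP,Nam}, and we
claim no novelty for it. The lattice $(1-\eps)S_X$ underlies Nikulin's root
invariant~\cite{Nik84}. We do not treat the enumeration of rational curves
and elliptic fibrations in \cite{BS}; for conceptual approaches to these,
see \cite{BG1,BG2}.

\subsection{The plan of the paper}

Section~\ref{sec:lattices} contains four elementary lemmas on lattices.
Section~\ref{sec:nef} proves the theorems, and Section~\ref{sec:examples}
gives examples. The proofs use no result of \cite{BS} and no machine
computation.

\section{Lattices, involutions and Weyl groups}\label{sec:lattices}

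\subsection{Extension by the identity}

The following is standard (cf.~\cite{Nik79}).

\begin{lemma}\label{lem:extend}
Let $M$ be a lattice with a $\Q$-valued form, $F\subset M\otimes\Q$ a
non-degenerate subspace, and $p$ the orthogonal projection onto $F$.
\begin{enumerate}[\rm(1)]
\item We have $p(M)=(M^\vee\cap F)^\vee$.
\item An isometry $h$ of $F$, extended by the identity on $F^\perp$,
preserves $M$ if and only if $(h-1)\,p(M)\subset M\cap F$.
\item If $M$ is unimodular, then restriction to $F$ identifies the
pointwise stabilizer of $F^\perp$ in $\OG(M)$ with $\OG_0(M\cap F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M^\vee\cap F$ is a direct summand of $M^\vee$. So each
homomorphism $M^\vee\cap F\to\Z$ extends to $M^\vee$, and is therefore the
pairing with a vector of $M$. This gives~(1). The map $h-1=(h-1)p$ has
image in $F$, and $hM\subset M$ implies $hM=M$ because $\det h=\pm1$. This
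gives~(2). For (3), put $M^\vee=M$ in (1) and apply~(2).
\end{proof}

\subsection{The anti-invariant lattice}\label{subsec:N}

Let $U$ have a basis $e,f$ with $e^2=f^2=0$ and $\intf{e,f}=1$. Consider
\[
\Lambda:=L\oplus L\oplus U,\qquad \eps(a,b,u):=(b,a,-u).
\]
The invariant lattice of $\eps$ is $\{(a,a,0)\}\cong L(2)$. The
anti-invariant lattice and its dual are
\[
N=\{(a,-a,u)\},\qquad N^\vee=\{(a/2,-a/2,u)\}\qquad(a\in L,\ u\in U).
\]
In particular $(1-\eps)\Lambda=2N^\vee$. The map $(a/2,-a/2,u)\mapsto a$
identifies $N^\vee/N$, with the form $y^2\bmod2$, with $V$. Thus we have a
homomorphism
\[
\rho\colon\OG(N)\to\OG(V).
\]
The lattice $\Lambda$ consists of the sums $(a/2,a/2,0)+(b/2,-b/2,u)$ with
$a,b\in L$, $u\in U$ and $a\equiv b\bmod 2L$. Hence the centralizer of
$\eps$ in $\OG(\Lambda)$ is
\begin{equation}\label{eq:centralizer}
\{\,(g,h)\in\OG(L)\times\OG(N)\mid \bar g=\rho(h)\,\}.
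\end{equation}

\begin{lemma}[Allcock {\cite[Lemma~1]{All}}]\label{lem:I}
The set
\[
I:=2N^\vee\cup\{\,y\in N\mid y^2\equiv2\bmod4\,\}
\]
is a subgroup of index $2$ in $N$. The lattice $I(1/2)$ is unimodular, and
$\OG(I)=\OG(N)$ as subgroups of $\OG(N\otimes\Q)$.
\end{lemma}

\begin{proof}
A vector $y=(a,-a,me+nf)\in N$ has $y^2\equiv2mn\bmod4$, and it lies in
$2N^\vee$ exactly when $m$ and $n$ are even. So $I$ is defined by
$m\equiv n\bmod2$, and the vectors $e\pm f$ give
$I(1/2)\cong L\oplus\intf{1}\oplus\intf{-1}$. An isometry of $N$ preserves
$I$ by definition. An isometry of $I$ preserves
$\{y\in I\mid y^2\equiv0\bmod4\}=2N^\vee$, and hence $N$.
\end{proof}

\subsection{Weyl groups}

The next lemma is well known (cf.~\cite[Lemma~3.6]{BS}); the argument
below also appears in~\cite{BMS}.

\begin{lemma}\label{lem:O0}
If $R$ is an $\mathrm{ADE}$-lattice of rank at most $9$, then
$\OG_0(R)=W(R)$.
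\end{lemma}

\begin{proof}
Reflections lie in $\OG_0(R)$, and $\OG(R)$ is the product of $W(R)$ and
the symmetry group of the Dynkin diagram. In each component, the
fundamental weights of the vertices with coefficient $1$ in the highest
root represent distinct non-zero classes of $R^\vee/R$
\cite[VI, \S2.3]{Bou}. A symmetry in $\OG_0(R)$ therefore fixes these
vertices. They include all ends of $A_n$ and $D_n$ and the ends of the
longest arms of $E_6$ and $E_7$, so the symmetry is trivial on components
of these types. There remains at most one component, of type $E_8$, and it
has no non-trivial symmetry.
\end{proof}

\begin{lemma}\label{lem:mod2}
Let $R\subset L$ be an $\mathrm{ADE}$-sublattice, put
$\Rtil:=L\cap\frac12R$, and suppose that $[\Rtil:R]\le2$. Then the kernel
of $W(R)\to\OG(V)$ has order $2$ if $(\tau(R),\tau(\Rbar))$ is one of the
pairs \eqref{eq:six}, and is trivial otherwise.
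\end{lemma}

\begin{proof}
Let $w\ne1$ be in the kernel. We begin with Minkowski's classical argument.
The map $P:=(1-w)/2$ is an endomorphism of $L$, so $(1-\zeta)/2$ is an
algebraic integer for each eigenvalue $\zeta$ of $w$. Here $\zeta$ is a
root of unity. If $\zeta\neq\pm1$, all conjugates of $(1-\zeta)/2$ would
have absolute value strictly between $0$ and $1$, which is impossible.
Hence $w^2=1$ and $P^2=P$. Thus $L=E\oplus E^\perp$ with $E:=PL$, and
$w=(-1,1)$.

Since $W(R)$ acts trivially on $L/R$, we have $2E=(1-w)L\subset R$, that
is, $E\subset\Rtil$. So $E$ is a non-zero even unimodular negative definite
lattice of rank at most $9$, and $E\cong E_8$. Write $\Rbar=E\oplus R_2$,
where $R_2$ has rank at most $1$. Each root of $\Rbar$ lies in one of the
two summands. Therefore
\begin{equation}\label{eq:split}
\Rbar=E\oplus R_2,\qquad R=R_1\oplus R_2,\qquad R_2=0\text{ or }A_1,
\end{equation}
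where $R_1=R\cap E$ is an $\mathrm{ADE}$-lattice of rank $8$. In particular
$E$ is the only $E_8$-component of $\Rbar$, so $w$ is unique. Moreover
$[E:R_1]\le[\Rtil:R]\le2$, so $R_1$ has discriminant $1$ or $4$. The
discriminants of $A_n$, $D_n$, $E_n$ are $n+1$, $4$, $9-n$. Hence $R_1$ is
of type $E_8$, $D_8$ or $E_7+A_1$, as in~\eqref{eq:six}.

Conversely, for the pairs \eqref{eq:six} we have a decomposition
\eqref{eq:split} with $E\cong E_8$ and $R_1$ of one of these three types.
Then $2R_1^\vee\subset R_1$, so $-1\in W(R_1)$ by Lemma~\ref{lem:O0}. This
element acts on $L=E\oplus E^\perp$ as $(-1,1)$, which is trivial
modulo~$2$.
\end{proof}

\section{The cone $\Nef_Y$ and the period}\label{sec:nef}

We need two standard facts about the $K3$ cover; see
\cite[Chapter~VIII, \S\S11 and~19]{BHPV}.
\begin{enumerate}[(K1)]
\item The pair $(H^2(X,\Z),\eps)$ is isomorphic to the pair
$(\Lambda,\eps)$ of Section~\ref{subsec:N}. The invariant lattice is
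$\pi^*S_Y$, and $\omega\in N\otimes\C$.
\item (Torelli theorem.) An isometry of $H^2(X,\Z)$ that preserves
$\C\omega$ and maps some ample class to an ample class is induced by a
unique automorphism of~$X$.
\end{enumerate}
We identify $H^2(X,\Z)$ with $\Lambda$, and $S_Y$ with $L$, so that
$\pi^*a=(a,a,0)$.

Let $\OG(N,\omega)$ be the stabilizer of $\C\omega$ in $\OG(N)$. It is
finite, since it is discrete and preserves both the positive definite plane
spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ and the
negative definite complement of this plane in $N\otimes\R$. By
\eqref{eq:centralizer}, the isometries of $\Lambda$ that commute with
$\eps$ and preserve $\C\omega$ and $\PPP_Y$ form the group
\[
\Gamma:=\{\,(g,h)\in\OGP(S_Y)\times\OG(N,\omega)\mid\bar g=\rho(h)\,\}.
\]

Suppose that $r\in S_Y$ and $\tilde r\in S_X$ are roots with
$\pi^*r=\tilde r+\eps\tilde r$. Comparing squares gives
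$\intf{\tilde r,\eps\tilde r}=0$. So $s_{\tilde r}s_{\eps\tilde r}$ is $-1$
on the plane spanned by $\tilde r\pm\eps\tilde r$ and is the identity on
its orthogonal complement, which contains $T_X$. Therefore
\begin{equation}\label{eq:reflection}
s_{\tilde r}s_{\eps\tilde r}=(s_r,h_r)\in\Gamma,
\quad\text{where $h_r$ is the reflection of $N$ in
$(\tilde r-\eps\tilde r)^\perp$.}
\end{equation}
This applies to the class $r$ of any smooth rational curve on $Y$, because
the preimage of the curve consists of two smooth rational curves exchanged
by~$\eps$.

\subsection{The volume in terms of the period}

\begin{proposition}\label{prop:count}
For every complex Enriques surface $Y$,
\[
\vol(\Nef_Y/\aut(Y))=\frac{\BP}{|\rho(\OG(N,\omega))|}
=\frac{2\,|\Autnt(Y)|}{|\OG(N,\omega)|}\cdot\BP.
\]
\end{proposition}

\begin{proof}
Each automorphism of $Y$ has two lifts to $X$, and they define elements of
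$\Gamma$. Conversely, let $(g,h)\in\Gamma$ be such that $g$ maps some ample
class of $Y$ to an ample class. Since $\pi^*$ preserves ampleness, (K2)
shows that $(g,h)$ comes from a unique automorphism of $X$. By uniqueness
this automorphism commutes with $\eps$, so it descends to $Y$. Taking
$g=1$, we see that the kernel of $\rho$ on $\OG(N,\omega)$ has order
$2\,|\Autnt(Y)|$. This proves the second equality.

Let $G$ be the image of $\Gamma$ in $\OGP(S_Y)$, which is the preimage of
$\rho(\OG(N,\omega))$. Let $\VVV$ be the set of all Vinberg chambers and
$\VVV_Y$ the set of those in $\Nef_Y$. By (L1) and (L2),
\[
|\VVV/G|=[\OGP(S_Y):G]=\BP/|\rho(\OG(N,\omega))|.
\]
It remains to show that $\VVV_Y/\aut(Y)\to\VVV/G$ is bijective.

Integral interior points of chambers in $\VVV_Y$ are ample. So if $g\in G$
maps one such chamber to another, then $g\in\aut(Y)$ by the first
paragraph. This proves injectivity.

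For surjectivity, take $D\in\VVV$, an interior point $x\in S_Y$ of $D$, and
an ample class $a\in S_Y$. Replace $(D,x)$ by a $G$-translate for which the
positive integer $\intf{x,a}$ is minimal. If $r$ is the class of a smooth
rational curve, then $s_r\in G$ by \eqref{eq:reflection}, and hence
\[
0\le\intf{s_rx,a}-\intf{x,a}=\intf{x,r}\intf{r,a}.
\]
Thus $\intf{x,r}\ge0$. As $r^\perp$ does not meet the interior of $D$, the
same inequality holds on all of $D$. Hence $D\subset\Nef_Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

Put $F:=S_-\otimes\Q$. The orthogonal complement of
$S_-=N\cap\omega^\perp$ in $N$ is $T_X$, so $\OG(N,\omega)$ preserves
$T_X$. Let
\[
H:=\{\,h\in\OG(N)\mid h\text{ is the identity on }T_X\,\}.
\]
Condition (i) gives $\OG(N,\omega)=\{\pm1\}\times H$. Since $\rho(-1)=1$,
Proposition~\ref{prop:count} becomes
\begin{equation}\label{eq:volH}
\vol(\Nef_Y/\aut(Y))=\frac{\BP}{|\rho(H)|}
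=\frac{|\Autnt(Y)|}{|H|}\cdot\BP.
\end{equation}
For $x\in\Lambda$ we have $(1+\eps)x\in\pi^*S_Y\subset S_X$. As $S_X$ is
primitive in $\Lambda$, it follows that $(1-\eps)x\in F$ if and only if
$x\in S_X$. Since $(1-\eps)\Lambda=2N^\vee$, we get
\begin{equation}\label{eq:Q}
2N^\vee\cap F=(1-\eps)S_X.
\end{equation}
Hence $K_Y=(I\cap F)(1/2)$. By Lemma~\ref{lem:I}, this is an integral
lattice whose underlying group has index at most $2$ in $N\cap F=S_-$, and
$H$ is the pointwise stabilizer of $F^\perp$ in the orthogonal group of the
unimodular lattice $I(1/2)$. By Lemma~\ref{lem:extend}(3), restriction to
$F$ is an isomorphism
\begin{equation}\label{eq:HK}
H\cong\OG_0(K_Y).
\end{equation}
Together with \eqref{eq:volH}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proofmain}

Condition (ii) says that
\[
S_X=\{\,(\pi^*x+jv)/2\mid x\in S_Y,\ v\in R,\ x\equiv v\bmod2S_Y\,\}.
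\]
Extending $j$ linearly, we read off
\[
(1-\eps)S_X=jR,\qquad S_-=j\Rtil,\qquad
\text{where }\Rtil=S_Y\cap\tfrac12R.
\]
Since $S_Y$ is even and $j$ doubles the form, all squares in $S_-$ are
divisible by $4$. So $j$ is an isometry from $R$ onto $K_Y$. Now
Theorem~\ref{thm:K} and Lemma~\ref{lem:O0} give the formula for the volume,
and also $[\Rtil:R]\le2$.

By \eqref{eq:volH}, the number $c$ is the order of the kernel of $\rho$ on
$H$. For a root $r\in R$, apply \eqref{eq:reflection} to the root
$\tilde r=(\pi^*r+jr)/2$. We have $\tilde r-\eps\tilde r=jr$, so the
isomorphism $H\cong W(R)$ given by \eqref{eq:HK} sends $h_r$ to $s_r$.
Moreover $\rho(h_r)=\bar s_r$, because $(s_r,h_r)\in\Gamma$. Thus $\rho|_H$
is the reduction map $W(R)\to\OG(V)$, and Lemma~\ref{lem:mod2} gives the
value of~$c$. \qed

\subsection{The formula in terms of discriminant forms}

We finally translate \eqref{eq:volH} into the language of \cite{BS}. Let
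$p$ be the orthogonal projection onto $F$, and put
\[
A_-:=S_-^\vee/S_-,\qquad D_-:=p(S_X)/S_-\subset A_-.
\]
Let $D_-^\perp$ be the orthogonal complement of $D_-$ for the pairing
$A_-\times A_-\to\Q/\Z$. Let $G_X$ be the group of elements of $\OG_0(S_X)$
that commute with $\eps$ and preserve the positive cone. Its images in
$\OG(S_-)$ and $\OG(A_-)$ are denoted by $G_{X-}$ and $\overline G_{X-}$.

\begin{corollary}[{\cite[Theorem~3.4]{BS}}]\label{cor:BS}
Suppose that $Y$ satisfies condition {\rm(i)}. Then $G_{X-}$ consists of
the isometries of $S_-$ that preserve $D_-$ and act trivially on
$D_-^\perp$, and
\[
\vol(\Nef_Y/\aut(Y))=\frac{\BP}{|\overline G_{X-}|}
=\frac{|\Autnt(Y)|}{|G_{X-}|}\cdot\BP.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:extend}(3) for $S_X\subset\Lambda$ identifies $G_X$ with
$\{(g,h)\in\Gamma\mid h\in H\}$. Every $h\in H$ occurs here by (L2), so
restriction gives $H\cong G_{X-}$.

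By \eqref{eq:Q} we have $p(S_X)=\frac12(1-\eps)S_X=N^\vee\cap F$. Hence
$p(N)/S_-=D_-^\perp$ by Lemma~\ref{lem:extend}(1). By
Lemma~\ref{lem:extend}(2), an isometry of $S_-$ comes from $H$ if and only
if it fixes $D_-^\perp$ pointwise. Such an isometry preserves
$D_-=(D_-^\perp)^\perp$.

Lemma~\ref{lem:extend}(1) also gives $p(N^\vee)=S_-^\vee$, so
$(h-1)N^\vee=(h-1)S_-^\vee$ for $h\in H$. Thus $\rho(h)=1$ if and only if
$h$ acts trivially on $A_-$. Therefore $|\rho(H)|=|\overline G_{X-}|$, and
\eqref{eq:volH} is the stated formula.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two generic surfaces}
For the pair $(E_6,E_6)$ we have $c=1$, and the volume is $\BP/51840$. For
$(E_8+A_1,E_8+A_1)$ we have $c=2$, and the volume is
$\BP/|W(E_8)|=\BP/(2^{14}\cdot3^5\cdot5^2\cdot7)$. Both values agree with
those obtained from explicit chambers in \cite[Section~7]{BS}.

\subsection{The pair $(2D_4,E_8)$}
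Here $\Rtil=E_8$ and $[\Rtil:R]=4$. By Section~\ref{subsec:proofmain}, no
generic surface of this type exists, and the same holds for
$(2D_4+A_1,E_8+A_1)$. These are the two pairs for which an extra diagram
symmetry has to be analyzed in \cite[Lemma~3.7 and Remark~3.12]{BS}. They
do not arise in our proof, because it uses the embedding $S_-\subset N$
from the start.

\end{document}
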